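\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UM}{U_{\mathcal{M}}}
\newcommand{\Pbar}{\overline{\Phi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The second-order sub-Gaussian normalisation]
{The second-order term in the optimal sub-Gaussian normalisation
for randomised monotone functions}
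\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E15; Secondary 60F10, 60G70}
\keywords{Concentration inequalities, randomised monotone functions,
bounded differences, \v{S}id\'ak's inequality, effective sample size}

\begin{abstract}
Let $\sqrt{\UM(x)}$ be the least factor by which deviations must be rescaled
for McDiarmid's inequality to hold uniformly in the argument of every
$[0,1]$-valued randomised monotone function of effective sample size $x$.
Anton and Tourky showed that $\UM(x)=\log_4x+O(\ln\ln x)$. We determine $\UM$
up to an additive constant: for every $x\ge1$,
\[
  -16\le \UM(x)-\log_4x+\log_2\ln(\e+\ln x)\le 20\,.
\]
The second-order term is therefore negative and triple-logarithmic. The upper
bound comes from an inequality of \v{S}id\'ak type for non-linear functions with
bounded differences, and the lower bound from a reflected moving sum of random
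signs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Massart~\cite{massart}, the empirical distribution function
$F_n$ of an independent and identically distributed sample of size $n$ obeys
\[
  \Pb\Bigl\{\sqrt n\,\sup_{t\in\mathbb R}|F_n(t)-\E F_n(t)|\ge\varepsilon\Bigr\}
  \le 2\e^{-2\varepsilon^2},\qquad\text{for all }\varepsilon>0\,.
\]
This is Hoeffding's bound for a fixed $t$, so uniformity in $t$ costs nothing.
For general monotone functions of independent data, Anton and Tourky~\cite{AT}
found that uniformity has a logarithmic cost, and they identified its leading
term. Here we identify the next term, with a bounded remainder.

We keep the setting of~\cite{AT}. Let $Z=(Z_1,\dots,Z_n)$ have independent
components and take values in a product
$\mathcal Z=\mathcal Z_1\times\dots\times\mathcal Z_n$ of measurable spaces. Let
$f\colon\mathcal Z\times\mathbb R\to[0,1]$ be measurable in its first argument
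and non-decreasing in its second. Then $f_Z:=f(Z,\cdot)$ is a \emph{randomised
monotone function}, and $\M$ is the class of these, with $n$, $\mathcal Z$ and
the law of $Z$ arbitrary. The \emph{effective sample size} is
\[
  \eta_f:=\Bigl(\sum_{i=1}^nc_i(f)^2\Bigr)^{-1},\qquad
  c_i(f):=\sup_{t,\,z,\,z_i^\ast}\bigl|f((z_i^\ast,z_{-i}),t)-f(z,t)\bigr|\,.
\]
For $x>0$, let $\UM(x)$ be the infimum of the numbers $u>0$ such that
\begin{equation}\label{eq:admis}
  \Pb\Bigl\{\sqrt{\eta_f}\,\sup_{t\in\mathbb R}|f_Z(t)-\E f_Z(t)|
  \ge\varepsilon\sqrt u\Bigr\}\le2\e^{-2\varepsilon^2},
  \qquad\text{for all }\varepsilon>0\,,
\end{equation}
whenever $f_Z\in\M$ and $\eta_f=x$. The main theorem of~\cite{AT} is the estimate
\begin{equation}\label{eq:AT}
  \Bigl|\sqrt{\UM(x)}-\sqrt{\log_4x}\Bigr|
  \le2\min\Bigl\{1,\frac{2\ln(\e+\ln x)}{\sqrt{\ln x}}\Bigr\},\qquad x>1\,.
\end{equation}
In the upper direction, \cite[Theorem~4]{AT} removes the factor $2$ inside the
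minimum. To our knowledge these are the best earlier bounds. They place
$\UM(x)-\log_4x$ in an interval whose length has order $\ln\ln x$, and they leave
its sign open. Our result places it in an interval of fixed length.

\begin{theorem}[Main theorem]\label{thm:main}
For every $x\ge1$,
\[
  -16\le\UM(x)-\log_4x+\log_2\ln(\e+\ln x)\le20\,.
\]
In particular, as $x\to\infty$,
\[
  \sqrt{\UM(x)}-\sqrt{\log_4x}
  =-\frac{\ln\ln\ln x+O(1)}{\sqrt{2\ln2}\,\sqrt{\ln x}}\,.
\]
\end{theorem}

Thus, the normalisation $\sqrt{\eta_f/\log_4\eta_f}$ is valid without correction
once $\eta_f$ is large enough, although the threshold we obtain is enormous. For
numerical use, a by-product of the proof is more convenient:
\begin{equation}\label{eq:five}
  \UM(x)\le\log_4x+5,\qquad x\ge1\,.
\end{equation}
This improves the upper bounds of~\cite{AT} for all $x\ge2$. The lower bound of
Theorem~\ref{thm:main} improves that of \eqref{eq:AT} for all $x\ge4^{32}$. We
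have not tried to optimise the constants.

The upper bound has two stages. First, bracketing is combined with the Gaussian
tail bound of Bentkus~\cite{bentkus} and Pinelis~\cite{pinelis} for functions
with bounded differences. This gives \eqref{eq:five}. For \eqref{eq:five} to be
sharp, the supremum would have to reach, with probability close to one, the level
at which the union bound stops being informative. The second stage rules this
out. We show that high exceedances of functions with bounded differences are all
avoided with at least a Poisson-type probability, whatever the dependence between
the functions (Theorem~\ref{thm:void}).

The lower bound is an explicit construction. Anton and Tourky make a family of
Rademacher sums monotone by adding a drift that offsets its largest possible
decrease. We add only enough drift to offset a typical decrease, and then take
the running maximum, as in Lindley's recursion~\cite{lindley}. The underlying
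process is a moving sum, whose exceedances we count by a second-moment argument
in the manner of Pickands~\cite{pickands}.

The closest antecedent of Theorem~\ref{thm:void} is the inequality of
Khatri~\cite{khatri} and \v{S}id\'ak~\cite{sidak} for linear functions of a
Gaussian vector. Its use as an obstruction to efficient covering is well
established; see Gluskin~\cite{gluskin} for discrepancy, and Hoehner and
Kur~\cite{HK} for partial coverings of the sphere. Our functions are neither
linear nor Gaussian. The additional step is to find one small block of
coordinates on which they have linear majorants, outside events that are
negligible even when summed over the whole family.

Section~\ref{sec:prelim} collects the tools and proves \eqref{eq:five}.
Section~\ref{sec:lower} gives the construction for the lower bound.
Section~\ref{sec:void} proves the inequality of \v{S}id\'ak type, and
Section~\ref{sec:upper} derives the upper bound from it. The two bounds are
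combined in Section~\ref{sec:proof}. Section~\ref{sec:applications} applies our
estimates to the prefactor in Massart's inequality and to smooth bounded
processes. Four auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

For $f_Z\in\M$ with $\eta_f<\infty$, put
\[
  D_f:=2\sqrt{\eta_f}\,\sup_{t\in\mathbb R}|f_Z(t)-\E f_Z(t)|,\qquad
  p_f(r):=\Pb\{D_f\ge r\}\,.
\]
By monotonicity, the supremum may be restricted to the rationals and the
discontinuities of $t\mapsto\E f_Z(t)$, so $D_f$ is
measurable~\cite[Lemma~2.7]{AT}. The aim of this section is a first tail bound.

\begin{lemma}\label{lem:tail}
If $f_Z\in\M$ and $1\le\eta_f<\infty$, then
\[
  p_f(r)\le25\sqrt{\eta_f}\,\e^{-r^2/2},\qquad\text{for all }r>0\,.
\]
Moreover, \eqref{eq:five} holds.
\end{lemma}

\subsection{A formula for the adjustment}

With $r=2\varepsilon\sqrt u$, condition \eqref{eq:admis} reads
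$p_f(r)\le2\e^{-r^2/(2u)}$ for all $r>0$. Solving for $u$, as
in~\cite[Lemma~2.5]{AT}, gives
\begin{equation}\label{eq:formula}
  \UM(x)=\sup\Bigl\{\frac{r^2}{2\ln(2/p_f(r))}\colon
  f_Z\in\M,\ \eta_f=x,\ r>0,\ p_f(r)>0\Bigr\}\,.
\end{equation}
For $x\ge1$ we abbreviate
\[
  \rho(x):=\ln(\e+\ln x),\qquad V(x):=\log_4x-\log_2\rho(x)\,,
\]
so that $\rho(x)\ge1$ and $(2\ln2)V(x)=\ln x-2\ln\rho(x)$.

\subsection{Gaussian domination}

Throughout, $G$ is a standard normal variable independent of $Z$, and
\[
  \Pbar(y):=\Pb\{G\ge y\},\qquad q(r):=r^{-1}\e^{-r^2/2}\,.
\]
For a bounded measurable $X\colon\mathcal Z\to\mathbb R$, let $c_i(X)$ be its
largest change when only coordinate $i$ is altered. We also write $X$ for $X(Z)$.
Suppose that $c_i(X)\le2a_i$ for all $i$, and put $\sigma^2=\sum_ia_i^2$. The
bounded differences inequalities~\cite{mcdiarmid,BLM} state that, for $\sigma>0$,
real $\theta$ and $y>0$,
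\begin{equation}\label{eq:mcd}
  \Var X\le\sigma^2,\qquad
  \E\e^{\theta(X-\E X)}\le\e^{\theta^2\sigma^2/2},\qquad
  \Pb\{X-\E X\ge\sigma y\}\le\e^{-y^2/2}\,.
\end{equation}
Under the same hypotheses, Pinelis~\cite[Section~4]{pinelis} proves that
\begin{equation}\label{eq:pinelis}
  \Pb\{X-\E X\ge y\}\le5.7\,\Pb\{\sigma G\ge y\},\qquad
  \text{for all }y\in\mathbb R\,.
\end{equation}
His constant is $5!(\e/5)^5=5.699\ldots$, and the case $\sigma=0$ is trivial.

We estimate the right-hand side by
\begin{equation}\label{eq:gauss}
  \Pb\bigl\{\sqrt{1-s}\,G\ge r-h\bigr\}\le0.4\,q(r)\,\e^{rh-r^2s/2},
  \qquad r>0,\quad h\in\mathbb R,\quad 0\le s\le10^{-3}\,.
\end{equation}
To obtain this, use $-y^2/(2(1-s))\le(1-s)r^2/2-ry$ in the normal density,
integrate over $y\ge r-h$, and note that $\sqrt{2\pi(1-s)}\ge2.5$.

\begin{definition}
\emph{Weights} are non-negative numbers $a_1,\dots,a_n$ with $\sum_ia_i^2=1$. A
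bounded measurable function $X$ on $\mathcal Z$ is \emph{standard} for these
weights if $\E X=0$ and $c_i(X)\le2a_i$ for every $i$.
\end{definition}

\subsection{Reduction to a finite family}

The next lemma is the bracketing argument of the Glivenko--Cantelli theorem. It
needs no continuity assumption.

\begin{lemma}\label{lem:bracket}
Let $f_Z\in\M$ have $\eta_f<\infty$, and let $h>0$. There are
$N\le4\sqrt{\eta_f}/h$ functions $X_1,\dots,X_N$, standard for the weights
$a_i=\sqrt{\eta_f}\,c_i(f)$, such that
\[
  D_f\le h+\max\{0,X_1,\dots,X_N\}\,.
\]
\end{lemma}

\begin{proof}
Put $g=2\sqrt{\eta_f}\,f$ and $K=\lfloor2\sqrt{\eta_f}/h\rfloor$. The intervals
\[
  I_k:=\{t\colon kh\le\E g_Z(t)<(k+1)h\},\qquad0\le k\le K\,,
\]
partition $\mathbb R$. For non-empty $I_k$, let $\overline g_k(z)$ and
$\underline g_k(z)$ be the supremum and infimum of $g(z,t)$ over $t\in I_k$. Each
is a monotone limit along a sequence in $I_k$ that does not depend on $z$. Hence,
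each is measurable, has coefficients $c_i$ at most $2a_i$, and has expectation in
$[kh,(k+1)h]$. For $t\in I_k$,
\[
  g_Z(t)-\E g_Z(t)\le h+(\overline g_k-\E\overline g_k),\qquad
  \E g_Z(t)-g_Z(t)\le h+(\E\underline g_k-\underline g_k)\,.
\]
The first left-hand side is at most $h$ when $k=K$, and the second is at most $h$
when $k=0$. At most $2K$ of the functions in parentheses are therefore needed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Write $x=\eta_f$. The tail bound is trivial for $r\le1$. For $r>1$, take $h=1/r$
in Lemma~\ref{lem:bracket}. By \eqref{eq:pinelis} and \eqref{eq:gauss},
\[
  p_f(r)\le4\sqrt x\,r\cdot5.7\cdot0.4\,\e\,q(r)\le25\sqrt x\,\e^{-r^2/2}\,.
\]
Now suppose that $p_f(r)>0$, and put $w=\ln(1/p_f(r))$ and $A=25\sqrt x$. The
tail bound says that $r^2/2\le\ln A+w$. Consequently,
\begin{equation}\label{eq:ratio}
  \frac{r^2}{2\ln(2/p_f(r))}
  \le\log_2A-\frac{w(\log_2A-1)}{\ln2+w}
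  \le\log_4x+5-\frac{w\log_4x}{\ln2+w}\,.
\end{equation}
Because $w\ge0$, \eqref{eq:five} follows from \eqref{eq:formula}.
\end{proof}

\section{The lower bound}\label{sec:lower}

Here we obtain the first inequality of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For every $x\ge1$, we have $\UM(x)\ge V(x)-16$.
\end{theorem}

By \eqref{eq:formula}, we need a function whose deviation is large with
probability close to one. The following proposition supplies it.

\begin{proposition}\label{prop:construction}
Let $m\ge16$ be an integer, let $\gamma\ge1$, and let $x\ge2^{26}\gamma^2\e^m$.
There exists $f_Z\in\M$ with $\eta_f=x$ and
\[
  p_f\bigl(\sqrt{m-1}\bigr)\ge1-\e^{-\gamma}\,.
\]
\end{proposition}

\subsection{The moving sum}

Fix $m$ and $\gamma$ as in the proposition, and set
\[
  r=\sqrt m,\qquad n=m^2,\qquad q=q(r),\qquad
  J=\Bigl\lceil\frac{4000\gamma}{mq}\Bigr\rceil,\qquad K=2mJ\,.
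\]
Let $\epsilon_1,\dots,\epsilon_{Km+n}$ be independent uniform signs, and define
\[
  W_k:=\frac1m\sum_{l=km+1}^{km+n}\epsilon_l,\qquad0\le k\le K\,.
\]
For $1\le i\le n$, let $Z_i$ be the vector of those $\epsilon_l$ with
$l\equiv i\pmod n$. The $Z_i$ are independent, and each $W_k$ contains exactly
one sign from each $Z_i$. Thus, $c_i(W_k)=2/m$.

We need one binomial estimate, which is proved in the Appendix.

\begin{lemma}\label{lem:binomial}
We have $\Pb\{W_0\ge r\}\ge q/14$.
\end{lemma}

Consecutive windows overlap heavily, but their exceedances occur in clusters of
bounded mean size. This gives the next estimate.

\begin{lemma}\label{lem:exceed}
We have $\Pb\{\max_{0\le k\le K}W_k\ge r\}\ge1-\e^{-\gamma}$.
\end{lemma}

\begin{proof}
For $1\le k<m$, the sum $W_0+W_k$ contains $n-km$ signs with coefficient $2/m$
and $2km$ signs with coefficient $1/m$. The squares of the coefficients add up to
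$4-2k/m$. Put $v=2r/\sqrt{4-2k/m}$, so that $v^2\ge m+k/2$. Applying
\eqref{eq:pinelis} to the individual signs, and then \eqref{eq:gauss}, gives
\[
  \Pb\{W_0\ge r,\ W_k\ge r\}\le5.7\,\Pbar(v)\le2.4\,q(v)\le2.4\,q\,\e^{-k/4}\,.
\]
Let $C$ be the number of $k\in\{0,\dots,m-1\}$ with $W_k\ge r$, and let
$p=\Pb\{W_0\ge r\}$. By stationarity and $\sum_{k\ge1}\e^{-k/4}\le4$,
\[
  \E C=mp,\qquad\E C^2\le m(p+19.2\,q)\,.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:binomial} yield
\[
  \Pb\{C>0\}\ge\frac{mp^2}{p+19.2\,q}\ge\frac{mq}{14+19.2\cdot14^2}
  \ge\frac{mq}{4000}\,.
\]
The $J$ vectors $(W_{2jm},\dots,W_{2jm+m-1})$, $0\le j<J$, have the same law and
involve disjoint sets of signs. The probability that none of them has an entry at
least $r$ is therefore at most $\exp(-Jmq/4000)\le\e^{-\gamma}$.
\end{proof}

\subsection{Reflection}

Add a drift and take the running maximum:
\[
  M_k:=\max_{0\le j\le k}\Bigl(W_j+\frac{2j}r\Bigr),\qquad0\le k\le K\,.
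\]
This sequence is non-decreasing for every realisation. Also, $c_i(M_k)\le2/m$,
with equality at $k=0$. After centring, it lies at most $1/(2r)$ below the moving
sum.

\begin{lemma}\label{lem:reflect}
For every $k$, we have $M_k-\E M_k\ge W_k-1/(2r)$.
\end{lemma}

\begin{proof}
For $j\le k$, the difference $W_j-W_k$ contains at most $2m(k-j)$ signs, each
with coefficient $\pm1/m$. Hence, $\E\e^{r(W_j-W_k)}\le\e^{k-j}$. By Jensen's
inequality,
\[
  r\,\E\Bigl[M_k-W_k-\frac{2k}r\Bigr]
  \le\ln\sum_{j=0}^k\E\e^{r(W_j-W_k)-2(k-j)}
  \le\ln\frac1{1-\e^{-1}}<\frac12\,.
\]
So $\E M_k\le2k/r+1/(2r)$, while $M_k\ge W_k+2k/r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Let $k(t)=\min\{K,\max\{0,\lfloor t\rfloor\}\}$, and define
\[
  f_Z(t):=\frac{m+M_{k(t)}}{2\sqrt x}\,.
\]
The numerator lies in $[0,2m+4rJ]$. Because $r/(mq)=\e^{m/2}$,
\[
  m+2rJ\le m+2r+8000\gamma\e^{m/2}\le2^{13}\gamma\e^{m/2}\le\sqrt x\,.
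\]
Thus, $f_Z\in\M$. Each of the $m^2$ coefficients $c_i(f)$ equals $1/(m\sqrt x)$,
so $\eta_f=x$ and $D_f=\max_k|M_k-\E M_k|$. By Lemmas~\ref{lem:exceed}
and~\ref{lem:reflect}, with probability at least $1-\e^{-\gamma}$ we have
$D_f\ge r-1/(2r)\ge\sqrt{m-1}$.
\end{proof}

\subsection{Tuning the construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is nothing to prove if $V(x)\le16$. If $16<V(x)<25$, we use the bound
\[
  \UM(x)\ge\frac{\log_4x-1}{2\ln2},\qquad x\ge4\,,
\]
of~\cite[Corollary~3.2]{AT}. Because $\log_4x\ge V(x)>16$, it gives
$\UM(x)>9>V(x)-16$.

Suppose that $V(x)\ge25$, and put
\[
  y=\ln x,\qquad\gamma=\rho(x),\qquad
  m=\bigl\lfloor(2\ln2)(V(x)-13)\bigr\rfloor\,.
\]
Then $16\le m\le y$ and $x\ge2^{26}\gamma^2\e^m$. For the function of
Proposition~\ref{prop:construction},
\[
  \ln\frac1{p_f(\sqrt{m-1})}\le-\ln\Bigl(1-\frac1{\e+y}\Bigr)\le\frac1y\,.
\]
It follows from \eqref{eq:formula} that
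\[
  \UM(x)\ge\frac{m-1}{2(\ln2+1/y)}
  \ge\frac{m-1}{2\ln2}-\frac1{2(\ln2)^2}
  \ge V(x)-13-\frac1{\ln2}-\frac1{2(\ln2)^2}\,,
\]
and the last expression exceeds $V(x)-16$.
\end{proof}

\section{A \v{S}id\'ak inequality for bounded differences}\label{sec:void}

A standard function exceeds the level $r$ with probability at most of order
$q(r)$. For a family of $\lambda/q(r)$ such functions, the union bound therefore
says nothing once $\lambda$ is large. The result of this section applies in that
regime.

\begin{theorem}\label{thm:void}
Let $\lambda\ge1$ and $r\ge\e^{15000\lambda}$. If $X_1,\dots,X_N$ are standard for
the same weights and $N\le\lambda r\e^{r^2/2}$, then
\[
  \Pb\{X_j<r\text{ for all }j\}\ge\e^{-500\lambda}\,.
\]
\end{theorem}

Throughout the section we assume these hypotheses and write $q=q(r)$, so that
$Nq\le\lambda$. For a set $A$ of coordinates, $Z_A=(Z_i)_{i\in A}$. Conditional
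expectations given $Z_A$ are formed by integrating out the other coordinates.
They are thus defined everywhere and inherit the bounds on the coefficients
$c_i$.

\subsection{Three auxiliary estimates}

The proofs of the next three lemmas use classical methods and are given in the
Appendix. The first shows that large weights reduce the Laplace transform.

\begin{lemma}\label{lem:large}
If $X$ is standard for the weights $(a_i)$ and $\theta>0$, then
\[
  \ln\E\e^{\theta X}\le\frac{\theta^2}2
  -\frac{\theta^2}{16}\sum_ia_i^2\tanh^2\Bigl(\frac{\theta a_i}4\Bigr)\,.
\]
\end{lemma}

The second shows that a function with a nearly maximal Laplace transform is
nearly linear.

\begin{lemma}\label{lem:rigid}
Let $Y$ be standard, let $\kappa\ge1$, and let $0<\alpha\le1$. If
$\ln\E\e^{\kappa Y}\ge\kappa^2/2-\alpha$, then $L:=\sum_i\E[Y\mid Z_i]$ satisfies
\[
  \E[YL]=\E L^2\ge1-12\sqrt\alpha\,.
\]
\end{lemma}

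The third transfers the Khatri--\v{S}id\'ak inequality to sums with small weights.

\begin{lemma}\label{lem:sidak}
Let $(b_i)$ be weights, and let $\xi_i=(\xi_{i1},\dots,\xi_{id})$ be independent
centred random vectors, each $\xi_{ij}$ taking values in an interval of length
$2b_i$. If $\tau_1,\dots,\tau_d\ge2$ and $0<\theta\le1/10$, then
\[
  \Pb\Bigl\{\sum_i\xi_{ij}<\tau_j\text{ for all }j\Bigr\}
  \ge\exp\Bigl(-2.2\sum_{j=1}^d\Pbar(\tau_j-\theta)\Bigr)
  -400\Bigl(\frac d\theta\Bigr)^3\max_ib_i\,.
\]
\end{lemma}

Lemma~\ref{lem:large} will settle the case in which large weights predominate. In
the next two subsections we assume the opposite, namely
\begin{equation}\label{eq:small}
  \sum_{i\colon a_i\le r^{-3/2}}a_i^2\ge\frac12\,.
\end{equation}

\subsection{Choosing a block of coordinates}

On almost all of the event $\{X_j\ge r\}$, most martingale increments of $X_j$
have a nearly maximal conditional Laplace transform. Averaging produces one block
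that serves the whole family.

\begin{lemma}\label{lem:block}
Under \eqref{eq:small}, the coordinates can be partitioned into sets $R,S,T$ with
the following properties. Writing $s=\sum_{i\in S}a_i^2$ and $\kappa=r\sqrt s$,
\begin{equation}\label{eq:kappa}
  1000\lambda\le\kappa^2\le1001\lambda,\qquad\max_{i\in S}a_i\le r^{-3/2}\,.
\end{equation}
Further, with $Y_j:=\E[X_j\mid Z_R,Z_S]-\E[X_j\mid Z_R]$, the events
\[
  \Gamma_j:=\bigl\{\ln\E[\e^{rY_j}\mid Z_R]\ge\kappa^2/2-r^{-1/2}\bigr\}
\]
satisfy
\begin{equation}\label{eq:bad}
  \sum_{j=1}^N\Pb\bigl(\{X_j\ge r\}\setminus\Gamma_j\bigr)
  \le\lambda\e^{-500\lambda}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\lceil r\rceil$. From the coordinates with $a_i\le r^{-3/2}$, choose
disjoint sets $S_1,\dots,S_B$ whose masses $s_b=\sum_{i\in S_b}a_i^2$ satisfy
$1000\lambda\le r^2s_b\le1001\lambda$. A greedy choice succeeds, because one
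coordinate adds at most $1/r$ to $r^2s_b$ and $1001\lambda B/r^2<1/2$. Let $S_0$
consist of all remaining coordinates, with mass $s_0$.

Let $\mathcal F_b$ be generated by the coordinates in $S_0\cup\dots\cup S_b$, and
let $\mathcal F_{-1}$ be trivial. For $0\le b\le B$, define
\[
  Y_{jb}:=\E[X_j\mid\mathcal F_b]-\E[X_j\mid\mathcal F_{b-1}],\qquad
  d_{jb}:=\frac{r^2s_b}2-\ln\E[\e^{rY_{jb}}\mid\mathcal F_{b-1}]\,.
\]
Each $d_{jb}$ is $\mathcal F_{b-1}$-measurable, and is non-negative by
\eqref{eq:mcd}. Put $\Delta_j=\sum_{b=0}^Bd_{jb}$. Successive conditioning gives
$\E\exp(rX_j-r^2/2+\Delta_j)=1$. By Markov's inequality,
\[
  \Pb\{X_j\ge r,\ \Delta_j>2\ln r\}\le r^{-2}\e^{-r^2/2}=q/r\,.
\]
When $\Delta_j\le2\ln r$, at most $2\sqrt r\ln r$ indices $b$ have
$d_{jb}>r^{-1/2}$. Also, $\Pb\{X_j\ge r\}\le2.4\,q$ by \eqref{eq:pinelis} and
\eqref{eq:gauss}. Therefore,
\[
  \frac1B\sum_{b=1}^B\sum_{j=1}^N\Pb\{X_j\ge r,\ d_{jb}>r^{-1/2}\}
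  \le Nq\Bigl(\frac1r+\frac{4.8\ln r}{\sqrt r}\Bigr)
  \le\lambda r^{-1/4}\le\lambda\e^{-500\lambda}\,.
\]
Choose $b\ge1$ for which the inner sum is at most this average. Take
$R=S_0\cup\dots\cup S_{b-1}$ and $S=S_b$, and let $T$ be the rest, which may be
empty.
\end{proof}

\subsection{Conditional linear majorants}

Fix this partition, and note that $0<s\le10^{-3}$. Define the normalised linear
part of $X_j$ on the block $S$ by
\[
  L_j:=\frac1{\sqrt s}\sum_{i\in S}
  \bigl(\E[X_j\mid Z_R,Z_i]-\E[X_j\mid Z_R]\bigr)\,.
\]
It does not depend on $Z_T$. Given $(Z_R,Z_T)$, it is a sum of independent centred
terms, and is standard for the weights $(a_i/\sqrt s)_{i\in S}$.

We shall twice use the following calculation. If a random variable $\tau$ and an
event $\Gamma$ satisfy
$\Pb(\Gamma\cap\{\tau\le y\})\le C\e^{\kappa y-\kappa^2/2}$ for all $y$, then
\begin{equation}\label{eq:far}
  \E\bigl[\mathbf 1_{\Gamma\cap\{\tau>2\kappa\}}\e^{-\tau^2/2}\bigr]
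  \le C\int_{2\kappa}^\infty y\,\e^{-(y-\kappa)^2/2}\,\dd y
  \le2C\e^{-\kappa^2/2}\,.
\end{equation}
The first step uses $\e^{-\tau^2/2}=\int_\tau^\infty y\e^{-y^2/2}\,\dd y$, and the
second uses $y\le2(y-\kappa)$.

The next lemma replaces the event $\{X_j\ge r\}$ by an event $\{L_j\ge\tau_j\}$
whose threshold does not involve the block $S$.

\begin{lemma}\label{lem:majorant}
For each $j$ there is a bounded measurable function $\tau_j$ of $(Z_R,Z_T)$ such
that
\begin{align}
  \Pb\bigl(\Gamma_j\cap\{\tau_j\le y\}\bigr)
  &\le40\,q\,\e^{\kappa y-\kappa^2/2},\qquad\text{for all }y\in\mathbb R\,,
  \label{eq:intensity}\\
  \Pb\{X_j\ge r,\ L_j<\tau_j\}&\le8\,q\,\e^{-\kappa^2/2}\,.\label{eq:miss}
\end{align}
\end{lemma}

\begin{proof}
Drop the index $j$, and put
\[
  \mu=\E[X\mid Z_R],\qquad\overline X=\E[X\mid Z_R,Z_T],\qquad
  W=\frac{X-\overline X}{\sqrt s},\qquad\delta=\e^{-2\kappa^2}\,.
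\]

\medskip\noindent\emph{The non-linear remainder.}
Given $Z_R$, the function $Y/\sqrt s$ of $Z_S$ is standard for the weights
$(a_i/\sqrt s)_{i\in S}$, and its linear part is $L$. On $\Gamma$,
Lemma~\ref{lem:rigid} applies to it with $\alpha=r^{-1/2}$. Because $L$ is a
function of $(Z_R,Z_S)$ that is centred given $(Z_R,Z_T)$, on $\Gamma$ we have
\[
  \E[WL\mid Z_R]=s^{-1/2}\,\E[YL\mid Z_R]=\E[L^2\mid Z_R]\ge1-12r^{-1/4}\,.
\]
By \eqref{eq:mcd}, $\E[W^2\mid Z_R,Z_T]\le1$. Hence,
$v:=\E[(W-L)^2\mid Z_R,Z_T]$ satisfies
\begin{equation}\label{eq:v}
  \E[v\mid Z_R]\le1-\E[L^2\mid Z_R]\le12r^{-1/4}\qquad\text{on }\Gamma\,.
\end{equation}

\medskip\noindent\emph{The threshold.}
Define a conditional quantile $Q$, and then $\tau$, by
\[
  Q:=\min\bigl\{y\colon\Pb\{X-\sqrt s\,L>y\mid Z_R,Z_T\}\le\delta\bigr\},\qquad
  \tau:=\frac{r-Q}{\sqrt s}\,.
\]
The minimum exists by right-continuity, and $Q$ is bounded. It is measurable,
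because $Q\le y$ exactly when the conditional probability above is at most
$\delta$. Altering a coordinate $i\in T$ leaves $L$ unchanged and moves $X$ by at
most $2a_i$, for every value of $Z_S$. It follows that
\begin{equation}\label{eq:Qdiff}
  c_i(Q)\le2a_i,\qquad i\in T\,.
\end{equation}
Since $X-\sqrt s\,L=\overline X+\sqrt s\,(W-L)$, Chebyshev's inequality gives
$Q\le\overline X+\sqrt{sv/\delta}$. By Jensen's inequality and \eqref{eq:v},
\begin{equation}\label{eq:Qmean}
  \E[Q\mid Z_R]\le\mu+\frac1r\bigl(12\kappa^2\e^{2\kappa^2}r^{-1/4}\bigr)^{1/2}
  \le\mu+\frac1r\qquad\text{on }\Gamma\,.
\end{equation}
Here we used $\kappa^2\le1001\lambda$ and $r^{-1/4}\le\e^{-3750\lambda}$.

\medskip\noindent\emph{The distribution of the threshold.}
Let $\sigma_R^2$ and $\sigma_T^2$ be the sums of $a_i^2$ over $R$ and over $T$, so
that $\sigma_R^2+\sigma_T^2=1-s$. Let $G'$ be a standard normal variable
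independent of $(Z,G)$. We apply \eqref{eq:pinelis} twice: first to $Q$ given
$Z_R$, using \eqref{eq:Qdiff} and \eqref{eq:Qmean}, and then to $\mu$ given $G'$.
For every real $u$, this gives
\[
  \Pb\bigl(\Gamma\cap\{Q\ge u\}\bigr)
  \le5.7\,\Pb\{\mu+\sigma_TG'\ge u-1/r\}
  \le5.7^2\,\Pb\{\sigma_RG+\sigma_TG'\ge u-1/r\}\,.
\]
Take $u=r-y\sqrt s$, and use \eqref{eq:gauss} with $h=y\sqrt s+1/r$. As
$5.7^2\cdot0.4\,\e<40$, we obtain \eqref{eq:intensity}.

\medskip\noindent\emph{The missed exceedances.}
Put $\overline\tau=(r-\overline X)/\sqrt s$. By \eqref{eq:pinelis} and
\eqref{eq:gauss},
\[
  \Pb\{\overline\tau\le y\}\le2.4\,q\,\e^{\kappa y-\kappa^2/2},\qquad
  y\in\mathbb R\,.
\]
The event in \eqref{eq:miss} implies both $X-\sqrt s\,L>Q$ and
$W\ge\overline\tau$. Given $(Z_R,Z_T)$, the first of these has probability at
most $\delta$. The second has probability at most $\e^{-\overline\tau^2/2}$ when
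$\overline\tau>0$, by \eqref{eq:mcd}. Use the first bound on
$\{\overline\tau\le2\kappa\}$ and the second on its complement. By
\eqref{eq:far},
\[
  \Pb\{X\ge r,\ L<\tau\}
  \le2.4\,q\,\delta\,\e^{3\kappa^2/2}+4.8\,q\,\e^{-\kappa^2/2}
  \le8\,q\,\e^{-\kappa^2/2}\,.\qedhere
\]
\end{proof}

\subsection{Avoiding all exceedances}

Given the coordinates outside $S$, few thresholds are low enough to matter. We
apply Lemma~\ref{lem:sidak} to those alone.

\begin{proof}[Proof of Theorem~\ref{thm:void}]
Suppose first that \eqref{eq:small} fails. For $a_i>r^{-3/2}$ we have
$\tanh(ra_i/4)\ge r^{-1/2}/5$, so Lemma~\ref{lem:large} gives
$\ln\E\e^{rX_j}\le r^2/2-r/800$. By Markov's inequality and the union bound,
\[
  \Pb\{X_j\ge r\text{ for some }j\}\le N\e^{-r^2/2-r/800}
  \le\lambda r\e^{-r/800}\le\tfrac12\,,
\]
which is more than enough.

Now assume \eqref{eq:small}, and define
\[
  \mathcal J:=\{j\colon\Gamma_j\text{ occurs and }\tau_j\le2\kappa\},\qquad
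  \Lambda:=\sum_{j\in\mathcal J}\Pbar(\tau_j-1/\kappa)\,.
\]
Both are functions of $(Z_R,Z_T)$. By \eqref{eq:intensity},
$\E|\mathcal J|\le40\lambda\e^{3\kappa^2/2}$ and
\[
  \E\Lambda\le\sum_{j=1}^N\Pb\bigl(\Gamma_j\cap\{\tau_j\le G+1/\kappa\}\bigr)
  \le40\lambda\,\E\e^{\kappa G+1-\kappa^2/2}\le110\lambda\,.
\]
Let $\Omega$ be the event that
\[
  \Lambda\le220\lambda,\qquad|\mathcal J|\le\e^{2\kappa^2},\qquad
  \tau_j\ge2\quad\text{for all }j\in\mathcal J\,.
\]
Markov's inequality, \eqref{eq:intensity} and \eqref{eq:kappa} give
\[
  \Pb(\Omega)\ge\tfrac12-40\lambda\e^{-\kappa^2/2}
  -40\lambda\e^{2\kappa-\kappa^2/2}\ge\tfrac13\,.
\]

Let $\mathcal A$ be the event that $L_j<\tau_j$ for all $j\in\mathcal J$.
Condition on a value of $(Z_R,Z_T)$ in $\Omega$, and apply Lemma~\ref{lem:sidak}
with $d=|\mathcal J|$, $\theta=1/\kappa$ and
$b_i=a_i/\sqrt s\le r^{-1/2}/\kappa$. The case $d=0$ is trivial. We obtain
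\[
  \Pb(\mathcal A\mid Z_R,Z_T)
  \ge\e^{-484\lambda}-400\kappa^2\e^{6\kappa^2}r^{-1/2}
  \ge\e^{-484\lambda}-\e^{-500\lambda}\qquad\text{on }\Omega\,,
\]
because $6\kappa^2\le6006\lambda$ and $r^{-1/2}\le\e^{-7500\lambda}$.

If $\mathcal A$ occurs and $X_j\ge r$, then one of the following events occurs:
\[
  \{X_j\ge r\}\setminus\Gamma_j,\qquad
  \{X_j\ge r,\ L_j<\tau_j\},\qquad
  \Gamma_j\cap\{L_j\ge\tau_j>2\kappa\}\,.
\]
The first two are controlled by \eqref{eq:bad} and \eqref{eq:miss}. For the third,
apply \eqref{eq:mcd} to $L_j$ given $(Z_R,Z_T)$, and then \eqref{eq:intensity} and
\eqref{eq:far}; its probability is at most $80q\e^{-\kappa^2/2}$. Summed over $j$,
the three probabilities total at most $(1+8+80)\lambda\e^{-500\lambda}$. Hence,
\[
  \Pb\{X_j<r\text{ for all }j\}
  \ge\tfrac13\bigl(\e^{-484\lambda}-\e^{-500\lambda}\bigr)
  -89\lambda\e^{-500\lambda}\ge\e^{-500\lambda}\,,
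\]
where the last step is the inequality $\e^{16\lambda}\ge267\lambda+4$.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{thm:void} has the right order in $\lambda$. Take
$N=\lfloor\lambda/q(r)\rfloor$, let each $Z_i$ consist of $N$ independent uniform
signs $Z_{ij}$, and put $X_j=n^{-1/2}\sum_iZ_{ij}$. As $n\to\infty$, the
probability in the theorem tends to $(1-\Pbar(r))^N\le\e^{-\lambda/3}$.
\end{remark}

\section{The upper bound}\label{sec:upper}

We can now sharpen \eqref{eq:five} by the triple-logarithmic term.

\begin{theorem}\label{thm:upper}
For every $x\ge1$, we have $\UM(x)\le V(x)+20$.
\end{theorem}

The estimate \eqref{eq:ratio} improves as soon as $p_f(r)$ is slightly below one.
Theorem~\ref{thm:void} provides a level at which this has already happened.

\begin{lemma}\label{lem:level}
Suppose that $\rho(x)\ge2^{15}$, and let $r_0:=\sqrt{(2\ln2)(V(x)+17)}$. Every
$f_Z\in\M$ with $\eta_f=x$ satisfies
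\[
  p_f(r_0+1/r_0)\le1-(\ln x)^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(x)$ and $y=\ln x=\e^\rho-\e$, and put $\lambda=2^{-15}\rho\ge1$.
Then
\[
  r_0^2=y-2\ln\rho+34\ln2\ge\e^{\rho-1},\qquad\e^{r_0^2/2}=4\sqrt x/\lambda\,.
\]
In particular, $\ln r_0\ge(\rho-1)/2\ge15000\lambda$. With $h=1/r_0$,
Lemma~\ref{lem:bracket} produces at most
$4\sqrt x\,r_0=\lambda r_0\e^{r_0^2/2}$ standard functions. By
Theorem~\ref{thm:void},
\[
  \Pb\{D_f<r_0+1/r_0\}\ge\e^{-500\lambda}\ge\e^{-\rho/60}\ge y^{-1/2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\rho(x)<2^{15}$, then \eqref{eq:five} gives
$\UM(x)\le V(x)+\log_2\rho(x)+5\le V(x)+20$.

Assume that $\rho(x)\ge2^{15}$, and put $y=\ln x$. Fix $f_Z\in\M$ with $\eta_f=x$,
and $r>0$ with $p_f(r)>0$. We bound the ratio in \eqref{eq:formula}.

\medskip\noindent\emph{Case $r\le r_0+1/r_0$.}
Because $p_f(r)\le1$,
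\[
  \frac{r^2}{2\ln(2/p_f(r))}\le\frac{r_0^2+3}{2\ln2}\le V(x)+20\,.
\]

\medskip\noindent\emph{Case $r>r_0+1/r_0$.}
By Lemma~\ref{lem:level}, $w=\ln(1/p_f(r))\ge y^{-1/2}$. Since
$\ln2+y^{-1/2}\le1$, also $w/(\ln2+w)\ge y^{-1/2}$. Now \eqref{eq:ratio} gives
\[
  \frac{r^2}{2\ln(2/p_f(r))}\le\log_4x+5-\frac{\sqrt y}2\le V(x)\,,
\]
because $\sqrt y/2\ge5+\log_2\rho(x)$ in the present range.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} state that
$-16\le\UM(x)-V(x)\le20$, which is the first assertion. As $x\to\infty$, it gives
$\UM(x)-\log_4x=-\log_2\ln\ln x+O(1)$. Expanding the square root,
\[
  \sqrt{\UM(x)}-\sqrt{\log_4x}
  =-\frac{\log_2\ln\ln x+O(1)}{2\sqrt{\log_4x}}
  =-\frac{\ln\ln\ln x+O(1)}{\sqrt{2\ln2}\,\sqrt{\ln x}}\,,
\]
which is the second.\qed

\section{Applications}\label{sec:applications}

The function $\UM$ retains the prefactor $2$ of Massart's inequality and changes
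the exponent. Our estimates also show what happens if the exponent is retained
and the prefactor is changed.

\subsection{The optimal prefactor}

Let $A_{\M}(x)$ be the least number $A$ such that
\[
  \Pb\Bigl\{\sqrt{\eta_f}\,\sup_{t\in\mathbb R}|f_Z(t)-\E f_Z(t)|
  \ge\varepsilon\Bigr\}\le A\,\e^{-2\varepsilon^2},
  \qquad\text{for all }\varepsilon>0\,,
\]
whenever $f_Z\in\M$ and $\eta_f=x$.

\begin{corollary}\label{cor:prefactor}
For every $x\ge2^{50}$, we have $2^{-16}\sqrt x\le A_{\M}(x)\le25\sqrt x$. The
upper bound holds for every $x\ge1$.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:tail} with $r=2\varepsilon$. For the lower
bound, apply Proposition~\ref{prop:construction} with $\gamma=1$ and
$m=\lfloor\ln x-26\ln2\rfloor\ge16$. It gives
\[
  A_{\M}(x)\ge\tfrac12\e^{(m-1)/2}\ge\frac{2^{-13}\sqrt x}{2\e}
  \ge2^{-16}\sqrt x\,.\qedhere
\]
\end{proof}

\subsection{Smooth bounded processes}

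Consider the processes of~\cite[Section~7.2]{AT},
\[
  X_Z(t)=\sum_{j=1}^mg_j(Z)\psi_j(t),\qquad t\in[0,T]\,.
\]
Here the $g_j$ are measurable with $|g_j|\le1$, and the $\psi_j$ are continuously
differentiable with $\sum_j|\psi_j(t)|=1$. Define $\eta_X$ by the same formula as
$\eta_f$, and let $\ell(t)=\int_0^t\sum_j|\psi_j'(u)|\,\dd u$ be the $\ell_1$ arc
length. In the following bound the arc length enters linearly and the exponent is
the pointwise one, as in Rice's bound for smooth Gaussian processes.

\begin{corollary}
If $1\le\eta_X<\infty$, then for all $\varepsilon>0$,
\[
  \Pb\Bigl\{\sqrt{\eta_X}\sup_{t\in[0,T]}|X_Z(t)-\E X_Z(t)|\ge\varepsilon\Bigr\}
  \le25\,(2+\ell(T))\sqrt{\eta_X}\,\e^{-2\varepsilon^2}\,.
\]
\end{corollary}

\begin{proof}
We use the embedding of~\cite{AT}. Because $|X_Z|\le1$ and $|X_Z'|\le\ell'$, the
function $f_Z(t)=(1+X_Z(t)+\ell(t))/(2+\ell(T))$, extended by its endpoint values,
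belongs to $\M$. It has $\eta_f=(2+\ell(T))^2\eta_X$ and the same normalised
centred supremum as $X_Z$. Apply Lemma~\ref{lem:tail}.
\end{proof}

\appendix

\section{The lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
The variable $mW_0$ is a sum of $n=m^2$ uniform signs. For $0<l<n$ and $p=l/n$,
\cite[Ch.~10, Lemma~7]{MS} gives
\[
  \binom nl\ge\frac{p^{-l}(1-p)^{-(n-l)}}{\sqrt{8np(1-p)}}\,.
\]
Let $k\in[r^3,r^3+r]$ be an integer of the same parity as $n$. Put $u=k/n$ and
$p=(1+u)/2$. Expanding the entropy about $p=1/2$, we obtain
\[
  \Pb\{mW_0=k\}
  \ge\frac1{\sqrt{2n}}\exp\Bigl(-n\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}\Bigr)
  \ge\frac1{\sqrt2\,m}\exp\Bigl(-\frac{nu^2}2-\frac{nu^4}{12(1-u^2)}\Bigr)\,.
\]
Because $u\le(1+1/m)/r$ and $m\ge16$,
\[
  \frac{nu^2}2\le\frac m2+1+\frac1{32},\qquad
  \frac{nu^4}{12(1-u^2)}\le\frac{(17/16)^4}{12(1-17^2/16^3)}<0.115\,.
\]
There are at least $\lfloor r/2\rfloor\ge r/3$ such integers $k$, and each is at
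least $mr$. Therefore,
\[
  \Pb\{W_0\ge r\}\ge\frac r3\cdot\frac{\e^{-m/2-1.15}}{\sqrt2\,m}
  =\frac{\e^{-1.15}}{3\sqrt2}\,q\ge\frac q{14}\,.\qedhere
\]
\end{proof}

\section{A \v{S}id\'ak inequality for bounded differences}

\subsection{The deficit in Hoeffding's lemma}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $\xi$ be centred, with values in a closed interval of length $2$. We claim
that
\begin{equation}\label{eq:hoeff}
  \ln\E\e^{\theta\xi}\le\frac{\theta^2}2-\frac{\theta^2}{16}\tanh^2(\theta/4),
  \qquad\theta\ge0\,.
\end{equation}
By convexity, we may assume that $\xi$ is supported on the two endpoints. The
claim is trivial if $\xi=0$ almost surely. Otherwise, $\phi(u)=\ln\E\e^{u\xi}$
satisfies $\phi(0)=\phi'(0)=0$ and $\phi''(u)=1-\tanh^2(u+u_0)$ for some real
$u_0$. Thus,
\[
  \frac{\theta^2}2-\phi(\theta)=\int_0^\theta(\theta-u)\tanh^2(u+u_0)\,\dd u\,.
\]
The points $u\in[0,3\theta/4]$ with $|u+u_0|\ge\theta/4$ form a set of measure at
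least $\theta/4$. On this set the integrand is at least
$(\theta/4)\tanh^2(\theta/4)$, which proves \eqref{eq:hoeff}.

Given $Z_1,\dots,Z_{i-1}$, the $i$-th increment of the Doob martingale of $X$ is
centred and lies in an interval of length $2a_i$. Apply \eqref{eq:hoeff}
conditionally to each increment, with $\theta a_i$ in place of $\theta$.
\end{proof}

\subsection{Near-linearity}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We first bound the variance from below by Herbst's argument
(see~\cite[Chs.~4--6]{BLM}). Write $\Ent(F)=\E[F\ln F]-\E F\ln\E F$. If $\xi$ lies
in an interval of length $2a$, then the second derivative of
$\phi_\xi(u)=\ln\E\e^{u\xi}$ is a variance, and is at most $a^2$. So, for
$\theta>0$,
\[
  \frac{\Ent(\e^{\theta\xi})}{\E\e^{\theta\xi}}
  =\theta\phi_\xi'(\theta)-\phi_\xi(\theta)
  =\int_0^\theta u\,\phi_\xi''(u)\,\dd u\le\frac{a^2\theta^2}2\,.
\]
Under a product measure, entropy is at most the expected sum of the entropies in
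the separate coordinates. Hence, $\phi=\phi_Y$ satisfies
$\theta\phi'(\theta)-\phi(\theta)\le\theta^2/2$. Equivalently,
$\theta/2-\phi(\theta)/\theta$ is non-decreasing in $\theta>0$. Comparison with
its value at $\kappa$ gives
\[
  \frac\theta2-\frac{\phi(\theta)}\theta\le\frac\alpha\kappa\le\alpha,
  \qquad0<\theta\le1\,.
\]
For such $\theta$ and all real $y$, we have
$\e^{\theta y}\le1+\theta y+\theta^2y^2/2+\theta^3\e^y$. Since $\E\e^Y\le2$ by
\eqref{eq:mcd}, it follows that $\phi(\theta)\le\theta^2\E Y^2/2+2\theta^3$.
Taking $\theta=\sqrt\alpha$ yields
\[
  \E Y^2\ge1-6\sqrt\alpha\,.
\]

Next, let $Y=\sum_{A\ne\varnothing}Y_A$ be the orthogonal Hoeffding decomposition,
in which $Y_A$ depends only on $Z_A$ and is centred in each of these coordinates
(see Efron and Stein~\cite{ES}). Then $L=\sum_{|A|=1}Y_A$, so $\E[YL]=\E L^2$.
Writing $\Var_i$ for the variance in coordinate $i$ alone,
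\[
  2\E Y^2-\E L^2\le\sum_A|A|\,\E Y_A^2=\sum_i\E\Var_iY\le\sum_ia_i^2=1\,.
\]
Therefore, $\E L^2\ge2\E Y^2-1\ge1-12\sqrt\alpha$.
\end{proof}

\subsection{Gaussian comparison}

\begin{proof}[Proof of Lemma~\ref{lem:sidak}]
We use Lindeberg's replacement method. Let $\chi(u)$ be the probability that a sum
of four independent uniform variables on $[-1/4,0]$ exceeds $u$. Then $\chi$ is
$C^3$, equals $1$ on $(-\infty,-1]$, and vanishes on $[0,\infty)$. Each
differentiation turns one uniform average into four times a difference, so
$|\chi^{(k)}|\le8^k$ for $k\le3$. All third partial derivatives of
\[
  H(u):=\prod_{j=1}^d\chi\Bigl(\frac{u_j-\tau_j}\theta\Bigr),\qquad
  u\in\mathbb R^d\,,
\]
are therefore bounded in absolute value by $(8/\theta)^3$.

Let $\zeta_i$ be centred Gaussian vectors with the covariances of the $\xi_i$,
independent of each other and of the $\xi_i$. Because $|\xi_{ij}|\le2b_i$ and
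$\Var\xi_{ij}\le b_i^2$, both $\E|\xi_{ij}|^3$ and $\E|\zeta_{ij}|^3$ are at most
$2b_i^3$. Replace $\xi_i$ by $\zeta_i$ one index at a time. In Taylor's formula the
terms of order at most two cancel, leaving
\[
  \Bigl|\E H\Bigl(\sum_i\xi_i\Bigr)-\E H\Bigl(\sum_i\zeta_i\Bigr)\Bigr|
  \le\frac16\Bigl(\frac8\theta\Bigr)^3
  \sum_i\bigl(\E\|\xi_i\|_1^3+\E\|\zeta_i\|_1^3\bigr)
  \le400\Bigl(\frac d\theta\Bigr)^3\max_ib_i\,.
\]
The probability in the lemma is at least $\E H(\sum_i\xi_i)$.

The Khatri--\v{S}id\'ak inequality~\cite{khatri,sidak} states that every centred
Gaussian vector $(g_1,\dots,g_d)$ satisfies
\[
  \Pb\{|g_j|\le u_j\text{ for all }j\}\ge\prod_j\Pb\{|g_j|\le u_j\},\qquad
  u_1,\dots,u_d>0\,.
\]
The components of $g=\sum_i\zeta_i$ have variance at most $1$, so
\[
  \E H(g)\ge\Pb\{|g_j|\le\tau_j-\theta\text{ for all }j\}
  \ge\prod_j\bigl(1-2\Pbar(\tau_j-\theta)\bigr)\,.
\]
Finally, $2\Pbar(\tau_j-\theta)\le2\Pbar(1.9)<1/11$, and $1-u\ge\e^{-1.1u}$ for
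$0\le u\le1/11$.
\end{proof}

\end{document}
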